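\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open question}

\newenvironment{proof}{\noindent \emph{Proof. }}{\hfill $\square$\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\mathsf{p}}
\newcommand{\lqq}{\mathsf{q}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\lw}{\mathsf{w}}

\title{The maximal density of disc packings is undecidable\\with a bounded number of sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The maximal density of a finite set of discs is the largest proportion of the plane that non-overlapping copies of these discs can cover, each being used as often as one likes.
  We prove that there is an integer $k$ such that no algorithm decides whether the maximal density of at most $k$ discs of algebraic sizes equals a certain fixed number.
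  This holds even if one disc has size $1$ and all the others have almost the same size.
  The construction also yields sets of discs with no periodic densest packing.
\end{abstract}

\section{Introduction}

A {\em packing} is a family of discs of the plane with disjoint interiors, and the {\em size} of a disc is its radius.
The {\em density} of a packing is the upper limit of the proportion of $[-n,n]^2$ that it covers.
For a finite set $S$ of sizes, let $\delta(S)$ be the supremum of the densities of the packings with sizes in $S$.
The proportions of the sizes are not prescribed.

With one size, $\delta(S)=\pi/\sqrt{12}$ \cite{FT43}.
The other exact values that are known come from {\em compact} packings, those whose contact graph is a triangulation.
Kennedy found the nine ratios c1--c9 which allow such a packing with two sizes \cite{Ken06}, and for each of them a periodic compact packing is densest \cite{Hep00,Hep03,Ken04,BF22}.
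Fernique, Hashemi and Sizova found the $164$ cases with three sizes \cite{FHS21}.
A compact packing is densest in some of these cases, but not in all \cite{FP23}.

The classification in \cite{FHS21} was partly a search for an aperiodic densest packing, which would show that density alone can produce the order of a quasicrystal.
None was found.
Fernique's survey \cite{Fer23} asks what the function $\delta$ looks like, and whether the undecidability of the Domino problem \cite{Ber66} extends to compact packings.
We show that undecidability affects $\delta$ itself, on a space of fixed dimension.
Let $r\simeq0.386$ be the ratio c5.

\begin{theorem}
\label{th:main}
There is an integer $k$ with the following property.
For every $\eta>0$ there is an algebraic multiple $\delta^*$ of $\pi$ such that no algorithm decides, given a set $S\subset\{1\}\cup(r-\eta,r+\eta)$ of at most $k$ algebraic sizes, whether $\delta(S)=\delta^*$.
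\end{theorem}

Only the exact value is at stake, since packing larger and larger squares approximates $\delta(S)$ to any precision.
Repeating such squares also shows that $\delta(S)$ is the supremum of the densities of {\em periodic} packings, those with two independent periods.
This supremum need not be reached:

\begin{theorem}
\label{th:aperiodic}
For every $\eta>0$ there is a set $S\subset\{1\}\cup(r-\eta,r+\eta)$ of at most $3855$ algebraic sizes such that every periodic packing with sizes in $S$ has density less than $\delta(S)$.
\end{theorem}

An arbitrarily small spread in the size of the small discs can thus turn a binary crystal into an aperiodic structure.
Both theorems come from a simulation of an arbitrary set of Wang tiles by densest packings (Proposition~\ref{prop:main}).

Turning aperiodic tiles into solutions of an optimization problem is an idea of Radin \cite{Rad85}.
In hyperbolic space, Bowen and Radin proved that equal balls have no periodic densest packing for all but countably many radii \cite{BR03}.
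Writing the input of a machine in the parameters of a system of fixed size is in the spirit of \cite{CPW15}.
The difficulty with Euclidean discs is that they carry neither colors nor notches, and that any subset of the sizes may be used on its own.

We use three earlier results: the aperiodic set of $11$ Wang tiles \cite{JR21}, the simulation of effective subshifts by tilings \cite{AS13,DRS12}, and the local inequalities by which B\'edaride and Fernique determined $\delta(\{1,r\})$ \cite{BF22}.
These inequalities were checked by computer, and Section~\ref{sec:local} states exactly what we take from this verification.
Our own computations can be done by hand.

Our packings are close to a compact packing but are not compact, so the questions of \cite{FHS21,Fer23} which are specific to compact packings are not settled here.
Our sizes are also numerous and finely tuned.

\begin{open}
Does Theorem~\ref{th:aperiodic} hold with three sizes? Does it hold on an open set of tuples of sizes?
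\end{open}

Section~\ref{sec:notations} fixes the notations and Section~\ref{sec:strategy} outlines the proof, which occupies Sections~\ref{sec:cells} to \ref{sec:end}.
Appendix~\ref{sec:roles} contains a numerical case check.

\section{Notations}
\label{sec:notations}

Discs of size $1$ are {\em large}, the others are {\em small}.
Center six large discs on the vertices of a regular hexagon of side $2$.
Seven discs of size $r$ fit exactly inside: one {\em petal} along each side, and a {\em heart} in the center.
We call this the {\em flower}.
The densest packing for the ratio c5 is a honeycomb of flowers.
We set
$$
h:=\sqrt{r^2+2r}=\sqrt3-2r\simeq0.95984,\qquad
\delta_0:=\frac{\pi(2+7r^2)}{6\sqrt3}\simeq0.92006,
$$
$$
m:=1+\frac{1+r}{h}\simeq2.44410,\qquad
b:=\frac1{1+r}\left(\frac1h+\frac1{\sqrt{1+2r}}\right)\simeq1.29357.
$$
The first equation defines $r\simeq0.38611$, and $\delta_0$ is the density of the flower.

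A {\em cell} is a configuration of $13$ discs, six of them large, in a small fixed neighborhood of the flower.
The centers of its large discs are $V_k$, $k\in\mathbb{Z}/6\mathbb{Z}$, and side $k$ joins $V_{k-1}$ to $V_k$.
We put the origin at the mean of the $V_k$'s and rotate so that $\sum V_ke^{-i(2k+1)\pi/6}>0$.
The outer normal of side $k$ is then close to $n_k:=e^{ik\pi/3}$.
The angle at $V_k$ is $\tfrac{2\pi}3+\theta_k$, and
$$
\tau:=\tfrac16\sum(-1)^k\theta_k,\qquad a_k:=\tfrac14(\theta_{k+1}+\theta_{k+4}).
$$
Thus $a_{k+3}=a_k$ and $a_0+a_1+a_2=0$.
The heart has center $u$ and size $r+z$.
Petal $k$ has size $r+y_k$.
The even petals form a {\em triple}, and so do the odd ones.

The {\em gap} between two discs is the distance between their centers minus their sizes.
The vector $s\in\mathbb{R}^{24}$ lists the $6$ gaps $g_k$ along the sides, the $12$ gaps between a petal and its two large discs, and the $6$ gaps between a petal and the heart.
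We set $G(s):=\sum g_k$.
The gap between petals $k$ and $k+1$ is the {\em ring gap} at $V_k$.
In a packing, all the gaps are nonnegative.

The {\em excess} $E$ of a region is $\delta^*$ times its area minus its covered area.
We write $E_0$ when $\delta^*$ is replaced by $\delta_0$.
The large discs cover an area $2\pi$ of any cell.

{\em Wang tiles} are unit squares with colored sides.
A {\em tiling} places a tile at each point of $\mathbb{Z}^2$ so that adjacent sides have the same color.
We fix a finite set $\mathcal{W}$ of Wang tiles.
The rational $\eps>0$ is chosen last, and small enough.
The letter $c$ denotes positive constants which, as those in $O(\cdot)$, do not depend on $\eps$.

\section{Overall strategy}
\label{sec:strategy}

All our small discs have size $r+O(\eps^2)$.
The structure is enforced step by step, by successive orders of the excess.

\paragraph{Cells (Sections~\ref{sec:cells} and \ref{sec:local}).}
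At order $1$, a dense packing must be a honeycomb of cells.
We provide small discs of sizes about $r+\eps^2$ and $r-\eps^2/m$.
At order $\eps^2$, the former must be hearts and the latter petals.
The petals then do not touch each other, and this lets the honeycomb flex.

\paragraph{Shields and wheels (Section~\ref{sec:order}).}
At order $\eps^4$, a cell gains by making its angles alternate until two petals meet.
We call such a cell a {\em shield}.
Only two of the three cells around a large disc can do so.
The third one stays almost regular and is called a {\em wheel}.
The wheels sit on a triangular lattice, with a shield in each triangle.

\paragraph{Labels (Sections~\ref{sec:twist} and \ref{sec:sizes}).}
Each wheel can be rotated by its own angle of order $\eps^3$, and this angle codes a label.
The shape of a shield records the labels of its three wheels.
For each triple of labels allowed by $\mathcal{W}$, we provide seven discs which fit this shape exactly.

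\paragraph{No other packing (Sections~\ref{sec:vertex} and \ref{sec:read}).}
Mixing the discs of different shields, or assembling shields in an unintended way, costs at least $c\eps^5$.

\paragraph{Weights (Section~\ref{sec:end}).}
At order $\eps^6$, we can give any weight to each tile without changing the number of sizes.
With one fixed tile set, the weights select the input of a Turing machine.

\section{Cells}
\label{sec:cells}

The hexagon of a cell is determined by its sides, $\tau$ and $a$.
The heart is determined by $u$ and $z$, and then each petal by its three gaps.
Hence $\xi:=(\tau,a,u,z)$ and $s$ are analytic coordinates on cells, on which the symmetries of the flower act linearly.
We set
$$
\kappa:=2\pi r\left(\frac6m-1\right),\qquad
c_1:=\frac6m\left(\frac1{3r}-\frac1{\sqrt3}\right),\qquad
c_2:=2\sqrt3\,\delta_0+2\pi rc_1 .
$$
These three numbers are positive.

\begin{lemma}
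\label{lem:expansion}
Up to $O(|s|+|\xi|^2)$, we have
\begin{equation}\label{eq:linear}
\theta_k=(-1)^k\tau+2a_{k-1},\qquad my_k=a_k-z-\langle u,n_k\rangle,
\end{equation}
and the ring gap at $V_k$ is a fixed positive multiple of $\theta_k-b(y_k+y_{k+1})$.
Up to $O(|a|^2+|u|^2+|\xi|^3+|s||\xi|+|s|^2)$, we have
\begin{eqnarray}
\textstyle\sum y_k&=&-6z/m+qz^2+c_1\tau^2+D(s),\label{eq:sum}\\
E_0&=&\kappa z+q'z^2-c_2\tau^2+\Omega(s),\label{eq:excess}
\end{eqnarray}
where $q,q'$ are constants, $D$ is a linear form, and the linear form $\Omega:=\sqrt3\,\delta_0G-2\pi rD$ has positive coefficients.
If $s=0$, each triple contributes half of (\ref{eq:sum}), with the same error.
\end{lemma}

\begin{proof}
First let $s=0$.
At first order, the hexagon closes if $\sum\theta_k=0$ and $\sum\theta_kn_k=0$, which gives the formula for $\theta_k$.
Side $k$ is then at distance $\sqrt3+a_k$ from the origin.
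The center of petal $k$ is at distance $h+(m-1)y_k$ from this side and $2r+y_k+z$ from $u$, which gives the formula for $y_k$.
Seen from $V_k$, the angle between side $k$ and the center of petal $k$ is $\arccos\frac1{1+r+y_k}$, and the angle between two tangent petals of size $\rho$ is $2\arcsin\frac\rho{1+\rho}$.
Differentiating gives the constant $b$.

The sum over a triple is invariant under the rotation by $2\pi/3$, and under the reflection $k\mapsto-k$ of the sides, which changes $\tau$ into $-\tau$.
Its terms of degree at most two are therefore multiples of $z$, $z^2$ and $\tau^2$, and a quadratic form in $(a,u)$.
The same holds for $E_0$.
To get the coefficients of $\tau^2$, take $a=u=z=0$.
The hexagon has area $2\sqrt3+4\sqrt3\cos\tau$.
It is circumscribed to a circle of radius $\sqrt3-\tau^2/\sqrt3+O(\tau^4)$, which touches each side at distance $\tfrac2{\sqrt3}|\sin\tau|$ from its midpoint.
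Hence $my_k=(\tfrac1{3r}-\tfrac1{\sqrt3})\tau^2+O(\tau^3)$ for each $k$.
This yields $c_1$ and $c_2$.

By symmetry, the terms linear in $s$ are found by opening all the gaps of one kind equally.
The area increases by $\sqrt3\,G$.
A side gap has coefficient $\frac1m(\frac{\sqrt3}2+\frac1{2h})<0.57$ in $D$, and the other gaps have negative coefficients.
Since $\sqrt3\,\delta_0>1.59$ and $2\pi r<2.43$, the coefficients of $\Omega$ are positive.
\end{proof}

Consider a cell without overlap.
Formula (\ref{eq:linear}) bounds $a$ and $u$, and the ring gaps bound $\tau$ from both sides, so that
\begin{equation}\label{eq:apriori}
|\xi|=O(|y|+|z|+|s|).
\end{equation}
In particular $E_0\geq c|s|$ if all the small discs have size $r$.

We call {\em heart size} a size $r+\eps^2+O(\eps^3)$, and {\em petal size} a size $r-\eps^2/m+O(\eps^3)$.
The following lemma is proven in Appendix~\ref{sec:roles}.

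\begin{lemma}
\label{lem:roles}
Consider a cell without overlap whose small discs have heart or petal sizes.
If the heart has a petal size, or if some petal has a heart size, then $E_0\geq(\kappa+c)\eps^2$.
\end{lemma}

\section{From packings to cells}
\label{sec:local}

Consider a periodic packing by discs of sizes $1$ and $r$ which is saturated, that is, to which no disc can be added.
Its Fejes T\'oth--Moln\'ar triangulation \cite{FM58} is a periodic triangulation of the disc centers, with bounded edge lengths.
The covered area of a triangle is that of its three sectors.
A triangle is {\em $\alpha$-tight} if its three gaps are at most $\alpha$.

B\'edaride and Fernique \cite{BF22} give to each triangle $T$ a bounded potential $U_v(T)$ at each vertex $v$ and $U_e(T)$ at each edge $e$.
With $U(T)$ the sum of these six numbers, the following holds.
\begin{enumerate}
\item[(P1)] For each vertex, $\sum_{T\ni v}U_v(T)\geq0$. For each edge, $\sum_{T\ni e}U_e(T)\geq0$.
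\item[(P2)] For each triangle, $E_0(T)\geq U(T)$. For any $\alpha>0$, the difference is bounded away from $0$ on the triangles which are not $\alpha$-tight.
\item[(P3)] On $\alpha$-tight triangles with $\alpha$ small, $U_e=0$ and $U_v$ is a Lipschitz function of the edge lengths. This function depends only on the sizes of the discs of $T$ and, if $v$ is small, on those of their neighbors.
\end{enumerate}
This is what their proof establishes, and it is more than the statement $\delta(\{1,r\})=\delta_0$.
They check the inequality in (P2) by interval arithmetic, on the derivatives near the tight triangles and directly on finitely many boxes elsewhere.
Each of these finitely many comparisons of outward rounded bounds leaves a positive margin, whence the second part of (P2).

\begin{proposition}
\label{prop:local}
Assume that $\delta^*=\delta_0+O(\eps^2)$.
A periodic packing with sizes $1$ and $r+O(\eps^2)$ can be periodically cut into cells and {\em discarded pieces} of bounded diameter so that, per period,
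$$
\textrm{total excess}\;\geq\;c\cdot\#\{\textrm{discarded pieces}\}+\sum_{\textrm{cells }H}E(H).
$$
\end{proposition}

\begin{proof}
Dilate the centers by a factor $1+O(\eps^2)$, give size $r$ to all the small discs, and periodically add discs of size $r$ to get a saturated packing.
Triangulate it and fix a small $\alpha$.
A {\em good piece} is a set of $18$ $\alpha$-tight triangles arranged as in the flower, with no added disc.
Any other triangle is a {\em bad piece}.
Let $B$ be the number of bad pieces, and assume $B>0$ since otherwise there is nothing to prove.
We call {\em slack} of a triangle the number $E_0(T)-U(T)$, and slack of a vertex the sum in (P1).

All the slacks vanish in the honeycomb of flowers, because it has density $\delta_0$.
The three potentials of a flower at one of its large discs thus sum to $0$.
For a good piece $H$, this sum is $O(|s_H|)$ by (P3) and (\ref{eq:apriori}).

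We claim that within bounded distance of any bad piece $T$ there is an added disc or a slack at least $c$.
Otherwise, by (P2), all the triangles near $T$ are as tight as we wish.
The neighbors of a small disc then have sizes 11rrr or rrrrrr, the only small coronas for this ratio \cite{Ken06}.
Consider a disc with corona 11rrr and its three small neighbors.
The two outer ones touch a large disc, so they have corona 11rrr too, with the same middle neighbor.
Turning around this middle neighbor, we find a flower.
Since $T$ is bad, either it has three large discs, or it lies inside a hexagonal packing of small discs.
In both cases $E_0(T)\geq c$, because $\delta_0>\pi/\sqrt{12}$, and the three vertex potentials of $T$ are close to the same number $V$.
The slack of $T$ is close to $E_0(T)-3V$, and that of its vertices is close to a positive multiple of $V$.
One of them is at least $c$, as claimed.

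Say that two pieces are adjacent if they share a vertex, and let $n$ be the distance from a piece to the bad ones.
Set $\chi:=\min(1,\beta(1+\lambda)^n)$, with $\beta$ and $\lambda$ small.
We sum $(1-\chi)E_0$ over the triangles and group the potentials by edges and vertices.
The edges contribute nonnegatively.
A vertex contributes its weighted slack, up to an error due to the variation of $\chi$.
This error is $O(\beta)$ at a vertex of a bad piece, zero inside a good piece, and $O(\lambda\sum_{H\ni v}\chi(H)|s_H|)$ at a vertex $v$ between good pieces.
With $A$ the area of the added discs and $L$ the first value of $n$ for which $\chi=1$, the claim gives
$$
A+\sum(1-\chi)E_0\;\geq\;(c-O(\beta))B-O(\lambda)\sum_{1\leq n(H)\leq L}\chi(H)|s_H| .
$$
On the other hand, $\chi E_0\geq c\chi|s_H|$ on a good piece and $\chi E_0\geq-O(\beta)$ on a bad one.
For $\beta$ and $\lambda$ small enough, we get $A+\sum_{n\leq L}E_0\geq cB$.

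Discard the $O(B)$ pieces with $n\leq L$ and return to the original packing.
Removing the added discs increases the excess by $A$.
Restoring the positions and sizes, and replacing $\delta_0$ by $\delta^*$, changes the excess of each piece by $O(\eps^2)$.
\end{proof}

\section{Order of the petals}
\label{sec:order}

Let $\mathcal{Y}$ be the space of the $Y\in\mathbb{R}^6$ with $Y_0+Y_2+Y_4=Y_1+Y_3+Y_5=0$.
Set $\tau_0:=2b/m$ and, for $k$ odd,
$$
\ell_k(Y):=m(Y_{k-1}+Y_{k+2})-b(Y_k+Y_{k+1}).
$$
Consider a cell such that, up to $O(\eps^4)$,
\begin{equation}\label{eq:scaling}
s=0,\qquad z=\eps^2,\qquad y_k=-\eps^2/m+\eps^3Y_k,\qquad\tau=\tau_0\eps^2+t\eps^3 .
\end{equation}
By Lemma~\ref{lem:expansion}, again up to $O(\eps^4)$, we have $2a_k=\eps^3m(Y_k+Y_{k+3})$, and the ring gap at an odd vertex $V_k$ is a positive multiple of $\eps^3(\ell_k(Y)-t)$.
The ring gaps at even vertices are positive, of order $\eps^2$.
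The petals thus allow $t$ to grow up to $\min_k\ell_k(Y)$.
We need petals whose best order is the intended one.

An {\em arrangement} of $Y$ and $Y'$ is a vector of $\mathcal{Y}$ each of whose triples is, in some order, one of the four triples of $Y$ and $Y'$.
It is {\em proper} if, after one of the six symmetries which preserve $\tau$, its even entries are those of $Y$ or $Y'$, in the same places, and the same holds for its odd entries.

\begin{lemma}
\label{lem:order}
There is a nonempty open set $\mathcal{O}\subset\mathcal{Y}$, on which $\ell_1<\min(\ell_3,\ell_5)$, such that any improper arrangement $\tilde Y$ of $Y,Y'\in\mathcal{O}$ satisfies
$$
\min_k\ell_k(\tilde Y)<\min(\ell_1(Y),\ell_1(Y')).
$$
\end{lemma}

\begin{proof}
Let $\omega:=e^{2i\pi/3}$ and write $Y_{2j}=\Re(X\omega^j)$, $Y_{2j+3}=\Re(X'\omega^j)$.
Then $\ell_{2j+1}=\Re((KX+\bar KX')\omega^j)$ with $K:=m-b\omega$.
Hence $\min\ell_k\leq0$, with equality if and only if $X'=\nu X$, where $\nu:=-K/\bar K$.
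Since $0<b<m$, the argument of $K$ lies in $(-\pi/6,0)$, and $\nu^6\neq1$.

Take $X'=\nu X$, with $(X/\bar X)^3$ not a power of $\nu$.
Reordering a triple multiplies its complex number by a power of $\omega$ and possibly conjugates it.
The cubes of the available numbers are thus $X^3$, $\nu^3X^3$, $\bar X^3$ and $\nu^{-3}\bar X^3$.
The only pairs with ratio $\nu$ are therefore $\omega^j(X,X')$ and $\omega^j(\bar X',\bar X)$, that is, the proper arrangements.
The inequality on improper arrangements holds at this point, hence in a neighborhood.
We let $\mathcal{O}$ be the part of this neighborhood where $\ell_1<\min(\ell_3,\ell_5)$.
\end{proof}

We fix $Y^*\in\mathcal{O}$ with $Y_0^*,\ldots,Y_3^*$ algebraic and linearly independent over $\mathbb{Q}$, and set $t^*:=\ell_1(Y^*)$.

\section{Rotating the wheels}
\label{sec:twist}

Let $\Sigma$ be a hexagon with sides of length $2$, depending algebraically and analytically on $\eps$, with $\tau=\tau_0\eps^2+t^*\eps^3$ and $2a_k=\eps^3m(Y^*_k+Y^*_{k+3})$ up to $O(\eps^4)$.
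Repeat $\Sigma$ by half-turns around the midpoints of its odd sides.
These copies are the shields, and we number their sides as those of $\Sigma$.
They leave holes bounded by their even sides, which are translates of one centrally symmetric hexagon: the wheels.
A wheel has $\tau=0$ and, up to $O(\eps^4)$, the same $a$ as $\Sigma$.
Each vertex of this {\em reference honeycomb} lies on one wheel.
The odd sides of the shields, called {\em links}, join neighboring wheels.

We index the wheels by $\mathbb{Z}^2$, so that neighbors differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$.
A tile $W\in\mathcal{W}$ gives a {\em label} to each point of $\{0,\ldots,5\}^2$.
The label consists of the position modulo $5$, together with
\begin{itemize}
\item the tile $W$ at the $16$ interior points;
\item the color of the corresponding side of $W$ at $(2,0)$, $(2,5)$, $(0,2)$, $(5,2)$;
\item nothing at the other points.
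\end{itemize}
A {\em legal triangle} is the set of the three labels of one of the $50$ triangles of such a square.
The labelings of $\mathbb{Z}^2$ which respect positions and have only legal triangles correspond exactly to the tilings.

\begin{lemma}
\label{lem:twist}
There is a linear space $\Psi$ of real functions on the labels, defined over the algebraic numbers, with the following properties.
\begin{enumerate}
\item No nonzero linear form involving fewer than $16$ labels vanishes on $\Psi$.
\item Let $\psi\in\Psi$. For $\eps$ small, one can attach to each label $\lx$ a motion of the wheel so that, in each legal triangle, all the sides of the three wheels and of the shield keep length exactly $2$. This motion is a rotation by $\eps^3\psi(\lx)+O(\eps^4)$ around the center, followed by a move $O(\eps^5)$ of each vertex.
\end{enumerate}
The vertices can be taken algebraic if $\psi$ is.
\end{lemma}

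\begin{proof}
Rotate the wheel labeled $\lx$ by $\eps^3\psi(\lx)$, then move each of its vertices $v$ by $\eps^5P(\lx,v)$.
There is one equation for each side of each labeled wheel, and one for each pair $\lx\lp$ of labels adjacent in a legal triangle.
A link makes an angle $\tau_0\eps^2+O(\eps^3)$ with the radius of the wheel at each of its ends.
The quantity $\eps^{-5}(\textrm{length}^2-4)$ is therefore analytic at $\eps=0$, where it equals
$$
2\langle e,\Delta P\rangle\ \textrm{ for a side of a wheel},\qquad
2\langle e,\Delta P\rangle+8\tau_0(\psi(\lx)+\psi(\lp))\ \textrm{ for a link}.
$$
Here $e$ is the edge vector in the regular honeycomb, and $\Delta P$ is the difference of $P$ between its ends.
Let $\Psi$ be the set of the $\psi$ for which some $P$ makes all these linear forms vanish.

Consider a combination of these forms, with coefficients $\mu$, in which $P$ cancels.
The three directions at a vertex make angles $2\pi/3$.
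Hence the six sides of the wheel $\lx$ have the same coefficient $\mu(\lx)$ and, for each of the six directions, $\mu(\lx)=\sum\mu(\lx\lp)$, where $\lp$ ranges over the possible neighbors in this direction.
An interior label has only one possible neighbor in each direction.
Thus $\mu$ has a constant value $\mu_W$ on the interior labels of $W$ and on all their links.

Assume that all the $\mu_W$'s vanish.
Every other label has a direction which leads to an interior position, so that $\mu(\lx)=0$ for all $\lx$.
Each remaining link has an end which carries only a position.
Seen from its other end, it is the only link in its direction, so its coefficient vanishes too.

A nonzero combination thus has some $\mu_W\neq0$, and it involves each of the $16$ interior labels of $W$ with coefficient $48\tau_0\mu_W$.
These combinations are the linear forms which vanish on $\Psi$, whence the first property.
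This also shows that our forms in $(\psi,P)$ are linearly independent.
By the implicit function theorem, any solution at $\eps=0$ extends to a solution $(\psi+O(\eps),P+O(\eps))$ which depends algebraically on $\eps$.
\end{proof}

Each legal triangle $J$ now has its own hexagon.
At first order, the link between $\lx$ and $\lp$ turns by $-\eps^3(\psi(\lx)+\psi(\lp))$.
We name $\lx\lp$ the corner which lies on the wheel $\lx$ and on the link towards $\lp$.
If this corner is $V_k$, then
\begin{equation}\label{eq:corner}
\theta_k=\theta_k(\Sigma)+(-1)^k\eps^3\bigl(2\psi(\lx)+\psi(\lp)\bigr)+O(\eps^4).
\end{equation}
We call $(-1)^k$ the {\em sign} of the corner.
Let $\psi_0,\psi_2,\psi_4$ be the values of $\psi$ on the wheels along sides $0,2,4$, and $\sigma_J$ their sum.
By (\ref{eq:corner}), up to $O(\eps^4)$, the rotations add $\eps^3\sigma_J$ to $\tau$, and $\eps^3(\psi_{k+4}-\psi_{k+2})$ to $2a_k$ for $k$ even.

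\section{The sizes}
\label{sec:sizes}

For a legal triangle $J$, set $Y^J:=Y^*+Z$, where $Z\in\mathcal{Y}$ is the solution of
\begin{equation}\label{eq:Z}
m(Z_k+Z_{k+3})=\psi_{k+4}-\psi_{k+2}\quad(k\textrm{ even}),\qquad
mZ_0-bZ_2=mZ_3-bZ_1=\tfrac12\sigma_J .
\end{equation}
One finds $m(2m+b)Z_0=b\psi_0-(m+b)\psi_2+m\psi_4$, and the other entries follow (Tab.~\ref{tab:Z}).
We set
$$
t_J:=\ell_1(Y^J)=t^*+\sigma_J,\qquad\zeta_J:=2c_2\tau_0t_J/\kappa .
$$

\begin{table}[hbtp]
\centering
\begin{tabular}{c|rrrrrr}
 & $Z_0$ & $Z_1$ & $Z_2$ & $Z_3$ & $Z_4$ & $Z_5$\\
\hline
$\psi_0$ & $0.086$ & $-0.548$ & $-0.225$ & $-0.086$ & $0.139$ & $0.634$\\
$\psi_2$ & $-0.247$ & $-0.692$ & $-0.854$ & $-0.162$ & $1.101$ & $0.854$\\
$\psi_4$ & $0.162$ & $0.081$ & $-0.081$ & $0.247$ & $-0.081$ & $-0.328$
\end{tabular}
\caption{Coefficients of the solution of (\ref{eq:Z}). What matters is that none is zero.}
\label{tab:Z}
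\end{table}

We choose $\psi\in\Psi$ algebraic, small (so that each $Y^J$ lies in $\mathcal{O}$) and {\em generic} in the following sense.
We shall meet finitely many relations, which say that a linear form in at most nine values of $\psi$ equals a constant independent of $\psi$.
We require that none of them holds unless its linear form is zero.
This is possible by Lemma~\ref{lem:twist}.

\paragraph{Shields.}
We fill the hexagon of $J$ by taking $s=0$ and $z=\eps^2+\zeta_J\eps^5$.
By (\ref{eq:linear}) and (\ref{eq:Z}), some $u=O(\eps^3)$ gives (\ref{eq:scaling}) with $Y=Y^J$ and $t=t_J$.
The ring gap at $V_1$ is then $O(\eps^4)$, and we move $u$ by $O(\eps^4)$ along $n_1+n_2$ to make it exactly zero.
The other ring gaps are positive by Lemma~\ref{lem:order}.
This cell is the {\em model} $H_J$.

\paragraph{Wheels.}
Let $M$ be a large integer.
We fill the reference wheel by taking $s=0$, $u=0$ and $z=\eps^2-M^2\eps^5$.
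Opposite petals are equal, with $Y_k=\frac12(Y^*_k+Y^*_{k+3})$.
We then shrink the heart by $M\eps^5$.
A labeled wheel differs from the reference one by $O(\eps^5)$ up to isometry, so these seven discs fit in each of them if $M$ is large enough.

\paragraph{The density.}
Set
$$
E^*:=6\sqrt3(\delta^*-\delta_0)+\kappa\eps^2+q'\eps^4,
$$
$$
E_{\rm sh}:=E^*-c_2\tau_0^2\eps^4,\qquad
E_{\rm wh}:=E^*+(2\pi rM-\kappa M^2)\eps^5 .
$$
We define $\delta^*$ by the equation $2E_{\rm sh}+E_{\rm wh}=0$.
Then $\delta^*/\pi$ is algebraic, $\delta^*=\delta_0+O(\eps^2)$ and $E^*=O(\eps^4)$.
By (\ref{eq:excess}) and the choice of $\zeta_J$, each model has excess $E_{\rm sh}+O(\eps^6)$ and each labeled wheel has excess $E_{\rm wh}+O(\eps^6)$.

\paragraph{Weights.}
The {\em block} of a tile $W$ consists of the $50$ shields of its square and of the $25$ wheels indexed by $\{0,\ldots,4\}^2$.
Its excess is $O(\eps^6)$.
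Let $f:\mathcal{W}\to[-1,1]$ take rational values.
For each $W$, pick a triangle with three interior labels of $W$.
In its model, we change $z$ by $O(\eps^6)$, adjusting $u$ and the petals so as to keep $s=0$ and the contact at $V_1$.
The excess varies at rate $\kappa+o(1)$, so we can ensure that
\begin{equation}\label{eq:block}
\textrm{the block of $W$ has excess exactly }\pi\eps^6f(W).
\end{equation}
Let $S_f$ be the set of all the sizes used.
It has at most $1+4+7\cdot50|\mathcal{W}|=350|\mathcal{W}|+5$ elements, all algebraic.
Once $\mathcal{W}$ and $\eps$ are fixed, it is computable from $f$, by solving algebraic equations.
All the estimates below are uniform in $f$.

\begin{lemma}
\label{lem:triples}
If three petal sizes of $S_f$ sum to $3r-3\eps^2/m+O(\eps^4)$, then they form a triple of a model or of the wheel.
\end{lemma}

\begin{proof}
Their three values of $Y$ sum to zero.
Since $\psi$ is small, so do the corresponding values $Y_k^*$ or $\frac12(Y_k^*+Y_{k+3}^*)$.
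By linear independence, these are the even entries of $Y^*$, its odd entries, or the three values of the wheel.
In the first two cases, the petals come from three legal triangles, and the corresponding entries of $Z$ sum to zero.
By genericity and Tab.~\ref{tab:Z}, each label of one of these triangles belongs to another one.
If the triangles are not all equal, they are thus three distinct subsets of a set of four labels.
These four labels are then pairwise adjacent, which is impossible for positions modulo $5$.
\end{proof}

\section{Three cells around a disc}
\label{sec:vertex}

From now on, cells have sizes in $S_f$ and no overlap.
If the heart has a heart size and the petals have petal sizes, then $|a|+|u|=O(\eps^3+|s|)$ by (\ref{eq:linear}), and Lemma~\ref{lem:expansion} gives
\begin{equation}\label{eq:E}
E=E^*+\kappa(z-\eps^2)-c_2\tau^2+\Omega(s)+O(\eps^6+\eps^2|s|+|s|^2),
\end{equation}
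\begin{equation}\label{eq:tau}
|\tau|\leq\tau_0\eps^2+O(\eps^3+|s|).
\end{equation}
Otherwise $E\geq c\eps^2$ by Lemma~\ref{lem:roles}.
In all cases $E\geq-O(\eps^4)$.

\begin{lemma}
\label{lem:vertex}
For each $\rho>0$ there is $\gamma>0$ such that, for $\eps$ small, any three cells around a large disc with total excess at most $\gamma\eps^5$ have $s=O(\eps^5)$ and are as follows.
\begin{enumerate}
\item One of them, called a wheel, contains the seven discs of the wheel. It has $\tau=O(\eps^3)$ and $E\geq E_{\rm wh}-o(\eps^5)$.
\item Each of the two others, called a shield, contains up to symmetry the discs of a model $H_J$ in the same order. Its angles are within $\rho\eps^3$ of those of $H_J$, and $E\geq E_{\rm sh}-o(\eps^5)$.
\item The corners of the two shields at this disc have opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a sequence of such configurations with $\eps\to0$ and total excess at most $\eps^5$.
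We freely pass to subsequences.
We shall see that two cells have $|\tau|\sim\tau_0\eps^2$ and the third one $\tau=O(\eps^3)$, and that the limits $e$ of $(E-E_{\rm sh})/\eps^5$ and $(E-E_{\rm wh})/\eps^5$, respectively, are nonnegative.
If these three limits vanish, we shall get the above description, with angles within $o(\eps^3)$.
Since $2E_{\rm sh}+E_{\rm wh}=0$, this proves the lemma.

No cell has $E\geq c\eps^2$, so (\ref{eq:E}) and (\ref{eq:tau}) apply.
Number the vertices so that the common one is $V_0$ in the three cells, and let $|s|$ be the sum of all their gaps.
The three angles sum to $2\pi$, hence $\tau_1+\tau_2+\tau_3=O(\eps^3+|s|)$.
The point $(\tau_1,\tau_2,\tau_3)$ is thus within $O(\eps^3+|s|)$ of the regular hexagon
$$
\{x\in\mathbb{R}^3:\ x_1+x_2+x_3=0,\ |x_i|\leq\tau_0\eps^2\}.
$$
On this hexagon, $2\tau_0^2\eps^4-\sum x_i^2$ is at least $c\eps^2$ times the distance to the vertices.
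By (\ref{eq:E}), the total excess is at least $c_2(2\tau_0^2\eps^4-\sum\tau_i^2)+c|s|-O(\eps^5)$.
It follows that $|s|=O(\eps^5)$, and that $(\tau_1,\tau_2,\tau_3)$ is within $O(\eps^3)$ of a permutation of $(\tau_0\eps^2,-\tau_0\eps^2,0)$.

By (\ref{eq:linear}) and Lemma~\ref{lem:triples}, each triple comes from a model or from the wheel.
The sum of a triple of a model exceeds that of the wheel by $\frac12c_1\tau_0^2\eps^4+O(\eps^5)$.
By (\ref{eq:sum}), the cells with $|\tau|\sim\tau_0\eps^2$ thus have two triples of models, and the third cell has two triples of the wheel.
In each cell, let $\zeta$ and $\hat s$ be the limits of $(z-\eps^2)/\eps^5$ and $s/\eps^5$.

In the third cell, (\ref{eq:E}) gives $e=\kappa(\zeta+M^2)-2\pi rM+\Omega(\hat s)$.
If the heart is that of a model, then $e>0$ since $M$ is large.
Otherwise $\zeta=-M^2-M$, and (\ref{eq:sum}) gives $D(\hat s)=-6M/m$, so that $e=\sqrt3\,\delta_0G(\hat s)\geq0$.

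Consider now one of the two other cells.
Renumber it so that $\tau=\tau_0\eps^2+(t+o(1))\eps^3$.
Its triples come from $H_J$ and $H_{J'}$.
Let $\bar t$ be the mean of $t_J$ and $t_{J'}$, and $\bar\zeta$ that of $\zeta_J$ and $\zeta_{J'}$.
The ring gaps give $t\leq\min\ell_k$.
A proper arrangement has $\min\ell_k\leq\bar t$ by the last equations in (\ref{eq:Z}), and an improper one has $\min\ell_k<\bar t$ by Lemma~\ref{lem:order}.
Comparing (\ref{eq:sum}) for our cell and for the two models, we get
$$
D(\hat s)=\tfrac6m(\zeta-\bar\zeta)+2c_1\tau_0(\bar t-t).
$$
Since $\kappa\bar\zeta=2c_2\tau_0\bar t$, formula (\ref{eq:E}) gives $e=\kappa(\zeta-\bar\zeta)+2c_2\tau_0(\bar t-t)+\Omega(\hat s)$.
Eliminating $\zeta-\bar\zeta$ yields
$$
e=\left(1-\frac m6\right)\sqrt3\,\delta_0G(\hat s)+\frac m6\,\Omega(\hat s)+2\tau_0\left(2\sqrt3\,\delta_0+\frac{\pi rmc_1}3\right)(\bar t-t).
$$
The three terms are nonnegative.
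If $e=0$, then $\hat s=0$ and $t=\bar t$, so the arrangement is proper and $\zeta=\bar\zeta$.
The heart is thus not that of the wheel but that of some $H_{J''}$, with $2\sigma_{J''}=\sigma_J+\sigma_{J'}$.
By genericity $J=J'=J''$.
The cell has the discs of $H_J$ in the same order and $t=t_J$, so by (\ref{eq:linear}) its angles are those of $H_J$ up to $o(\eps^3)$.
\end{proof}

\section{Reading the tiles}
\label{sec:read}

Fix a small $\rho$ and the corresponding $\gamma$.
Cut a periodic packing with sizes in $S_f$ as in Proposition~\ref{prop:local}.
A large disc surrounded by three cells is {\em low} if their total excess is at most $\gamma\eps^5$, and {\em high} otherwise.
A {\em defect} is a discarded piece or a high disc.
Far from the defects, the cells form a honeycomb with one wheel and two shields at each vertex.
We again call links the sides common to two shields.

The corners of a shield inherit their names and signs from its model.
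The ends of an even side have names of the form $\lx\lp$ and $\lx\lqq$, and those of an odd side $\lp\lqq$ and $\lqq\lp$.
A shield is {\em straight} if its even sides face the wheels, and {\em flipped} otherwise.

\begin{lemma}
\label{lem:labels}
Beyond a bounded distance from the defects, all the shields are straight, and the two shield corners at each vertex have the same name.
\end{lemma}

\begin{proof}
We identify the name $\lx\lp$ with the formal sum $2\lx+\lp$.
Let $v_0,\ldots,v_5$ be the vertices of a wheel, and $A_k$ the shield along $v_kv_{k+1}$.
Let $i_k$ and $o_k$ be the names of its corners at $v_k$ and $v_{k+1}$, and $\Delta_k:=i_k-o_{k-1}$.
Signs alternate along a shield and at a vertex, so all the $i_k$'s have one sign and all the $o_k$'s the other.

Write that the angles sum to $2\pi$ at $v_k$ and at $v_{k+1}$, and add the two equations.
The unknown $\tau$ of the wheel cancels, and its $a$ is given by the order of its petals.
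By (\ref{eq:corner}), the value of $\psi$ on $\Delta_k+\Delta_{k+1}$ is within $O(\rho)$ of one of finitely many constants which depend only on $Y^*$.
For $\rho$ small, genericity gives $\Delta_{k+1}=-\Delta_k$, that is,
$$
o_{k-1}-i_{k+1}=i_k-o_k .
$$
The pair $(i_k,o_k)$ is $(\lx\lp,\lx\lqq)$ if $A_k$ is straight and $(\lp\lqq,\lqq\lp)$ if it is flipped.
In both cases $i_k-o_k=\lp-\lqq$.
Reducing modulo $2$, we find that $(o_{k-1},i_{k+1})$ is either $(\lw\lp,\lw\lqq)$ for some $\lw$, or $(\lp\lqq,\lqq\lp)$.
This leaves four possibilities for $\Delta_k$:
\begin{center}
\begin{tabular}{l|cc}
 & $(\lw\lp,\lw\lqq)$ & $(\lp\lqq,\lqq\lp)$\\
\hline
$A_k$ straight & $2\lx-2\lw$ & $2\lx-\lp-\lqq$\\
$A_k$ flipped & $\lp+\lqq-2\lw$ & $0$
\end{tabular}
\end{center}
In particular, $\Delta_k$ is never the difference of two distinct labels.
We say that the wheel is {\em matched} if the $\Delta_k$'s vanish.

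A link between two matched wheels is an odd side of both its shields.
Otherwise, its ends would be named $\lx\lp$ and $\lx\lqq$ in both shields.
These would have the same model, and their corners $\lx\lp$ the same sign, which Lemma~\ref{lem:vertex} forbids.
It thus suffices to prove that every wheel is matched.

Assume that $\Delta_k=2\lx-2\lw\neq0$.
Then the six shields are straight.
At the far end of the link from $v_k$, the corners of $A_k$ and $A_{k-1}$ are $\lp\lx$ and $\lp\lw$.
Their difference is $\lx-\lw$, which is impossible for the next wheel.

Assume that $\Delta_k$ has odd coefficients.
Then straight and flipped shields alternate, and we take $A_k$ straight.
At $v_k$, the corners are $\lx\lp$ and $\lp\lqq$.
The link from $v_k$ is an odd side of $A_k$ and an even side of $A_{k-1}$, so at its far end both names begin with $\lp$.
Their difference is a difference of two labels, hence zero, and the next wheel is matched.
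The same holds for the link from $v_{k+1}$, and thus for the six neighboring wheels.
But the third link of the flipped shield $A_{k-1}$ joins two of these wheels and is an even side, a contradiction.
\end{proof}

Far from the defects, all the names around a wheel thus begin with the same label, which we give to this wheel.
The three wheels around a shield form a legal triangle.
Two adjacent shields share two labels and, since their corners have opposite signs, their positions lie on opposite sides of the common edge.
The packing therefore locally reproduces, up to isometry, the labeling of a patch of matching Wang tiles.

We call {\em block of the packing} an occurrence of the block of a tile which has no defect within a suitable fixed distance.
Blocks are disjoint, since a label includes its position.
Any cell which is not in a block is within bounded distance of a defect.

\begin{proposition}
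\label{prop:main}
For $\eps$ small enough, the following holds for every $f$.
\begin{enumerate}
\item If $f$ has mean zero on some tiling, then some packing with sizes in $S_f$ has density $\delta^*$.
\item A periodic packing with sizes in $S_f$ and $N$ defects per period satisfies
$$
\textrm{excess per period}\;\geq\;\pi\eps^6\Bigl(N+\sum_{\textrm{blocks}}f(W)\Bigr).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
For the first point, label the reference honeycomb according to the tiling, move the wheels as in Lemma~\ref{lem:twist}, fill the hexagons and apply (\ref{eq:block}).

For the second point, we first compare a shield $H$ exactly with its model $H_J$.
Let $\Delta$ denote the difference of a coordinate between them, and $v:=(a,u)$.
Both cells have the same $y$ and $z$.
By (\ref{eq:linear}), $\partial y/\partial v$ is injective and $\partial y/\partial\tau=O(\eps^2)$, so that $|\Delta v|=O(|s|+\eps^2|\Delta\tau|)$.
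The ring gap at $V_1$ decreases with $\tau$, is zero in $H_J$ and is nonnegative in $H$.
Hence $\Delta\tau\leq O(|s|)$.
Between the two cells, at $s=0$, we have $\partial E/\partial\tau\sim-2c_2\tau_0\eps^2$ and $\partial E/\partial v=O(\eps^3)$.
Since $\Omega$ has positive coefficients, we get
$$
E(H)-E(H_J)\geq c\,(|s|+\eps^2|\Delta\tau|)\geq c\,\eps^2d(H),\qquad\textrm{where }d(H):=|s|+|\Delta\xi| .
$$

Consider now a wheel of a block.
Its covered area is that of the labeled wheel.
Its angles are determined by the six shields around it, so they differ from those of the labeled wheel by $O(\sum d(H))$.
The area of a hexagon increases with the side gaps and, when these vanish, its gradient in $(\tau,a)$ is here $O(\eps^3)$.
The excess of our wheel is thus at least that of the labeled wheel minus $O(\eps^3)\sum d(H)$.
The shields which belong to blocks pay for this loss.
The other ones are $O(N)$ in number and have $d(H)=O(\eps^3)$.
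By (\ref{eq:block}), the blocks have total excess at least $\pi\eps^6\sum f(W)-O(\eps^6N)$.

Last, share the excess of each cell equally among its six vertices.
A high disc receives at least $\gamma\eps^5/6$.
A vertex of a discarded piece receives at least $-O(\eps^4)$, which the first term in Proposition~\ref{prop:local} absorbs.
What a low disc receives is unchanged if we subtract $E_{\rm sh}$ from the excess of each shield and $E_{\rm wh}$ from that of each wheel.
This does not change the excess of a block either, and each of the $O(N)$ other cells then contributes at least $-o(\eps^5)$ by Lemma~\ref{lem:vertex}.
The total is at least $(\gamma/6-o(1))\eps^5N+\pi\eps^6\sum f(W)$.
\end{proof}

\section{Aperiodicity and undecidability}
\label{sec:end}

\paragraph{Proof of Theorem~\ref{th:aperiodic}.}
Let $\mathcal{W}$ be the set of $11$ tiles of \cite{JR21}, which admits tilings but no periodic one, and let $f=0$.
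There are at most $350\cdot11+5=3855$ sizes.
By Proposition~\ref{prop:main}, the density $\delta^*$ is reached and no periodic packing exceeds it, so $\delta(S_f)=\delta^*$.
A periodic packing of density $\delta^*$ would have no defect, and its blocks would form a periodic tiling.
\hfill$\square$

\paragraph{Proof of Theorem~\ref{th:main}.}
Let $\mathcal{K}\subset\{2,3,\ldots\}$ be recursively enumerable but not recursive.
For $p\geq2$, let $x_p\in\{0,1,2\}^{\mathbb{Z}}$ have a $2$ at the multiples of $p^2$, a $1$ at the other multiples of $p$, and a $0$ elsewhere.
Let $\mathcal{X}$ be the closure of the set of the shifts of the $x_p$'s with $p\notin\mathcal{K}$.
Any word with at most one nonzero letter occurs in $\mathcal{X}$, and any other word of some $x_p$ determines $p$.
The words which do not occur in $\mathcal{X}$ are therefore recursively enumerable.

For any such subshift, there are a tile set $\mathcal{W}$ and a map from $\mathcal{W}$ to the alphabet such that the images of the tilings are exactly the configurations whose rows are all equal to one element of $\mathcal{X}$.
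This is the theorem of \cite{AS13,DRS12}, which builds on \cite{Hoc09}.
We fix this tile set, $k:=350|\mathcal{W}|+5$, and then $\eps$ and $\delta^*$.

Given $n\geq2$, give the weights $1$, $1-2n$ and $1-2n+n^2$ to the letters $0$, $1$ and $2$, and let $L:=n^2(n+1)^4$.
A word of length $L$ of $x_n$ has weight $0$.
A word of length $L$ of $x_p$, with $p\neq n$, has weight at least
$$
L\left(1-\frac np\right)^2-2n-n^2\;\geq\;\frac L{(n+1)^2}-2n-n^2\;\geq\;1 .
$$
By compactness there is $R\geq L$ such that, in any square of matching tiles of radius $R$, the row of $L$ letters which starts at the center is a word of some $x_p$.
Such an $R$ can be found by exhaustive search.
Let $f_n$ be the weight of the letter of a tile, divided by $Cn^2R^2$, with $C$ a large fixed integer.
The set $S_{f_n}$ is computable from $n$.

Consider a periodic packing with sizes in $S_{f_n}$.
Call a block {\em deep} if it is the center of a square of blocks of radius $R$.
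All the blocks but $O(R^2N)$ lie in exactly $L$ rows of $L$ blocks which start at a deep block.
For $C$ large, Proposition~\ref{prop:main} thus gives
\begin{equation}\label{eq:final}
\frac{\textrm{excess per period}}{\pi\eps^6}\;\geq\;\frac N2+\frac1{Cn^2R^2L}\sum_{\textrm{deep blocks}}\textrm{weight of the row}.
\end{equation}
All the terms are nonnegative, so $\delta(S_{f_n})\leq\delta^*$.

If $n\notin\mathcal{K}$, some tiling has all its rows mapped to $x_n$.
The mean of $f_n$ on it is zero, and $\delta(S_{f_n})=\delta^*$.

If $n\in\mathcal{K}$, no word of length $L$ of $x_n$ occurs in $\mathcal{X}$.
By compactness again, beyond some distance from the defects, every block starts a row of weight at least $1$.
The right-hand side of (\ref{eq:final}) is then at least the area of the period times a positive constant which depends only on $n$.
Hence $\delta(S_{f_n})<\delta^*$.

An algorithm which decides whether $\delta(S)=\delta^*$ would therefore decide $\mathcal{K}$.
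\hfill$\square$

\appendix
\section{Hearts and petals}
\label{sec:roles}

We prove Lemma~\ref{lem:roles}.
By (\ref{eq:excess}) and (\ref{eq:apriori}), we can assume that $s$ and $\xi$ are $O(\eps^2)$.
We divide everything by $\eps^2$ and let $\eps$ tend to $0$.
The problem becomes linear, with $y_k,z\in\{1,-1/m\}$, and we have to show that
$$
E_0=\kappa z+\Omega(s)=\sqrt3\,\delta_0G-2\pi r\Bigl(z+\sum y_k\Bigr)
$$
exceeds $\kappa$.
Let $j$ be the number of petals with $y_k=1$.
If $z=1$ and $j\geq1$, then $D(s)\neq0$ by (\ref{eq:sum}), so $\Omega(s)>0$ and we are done.
If $z=-1/m$, then
$$
E_0-\kappa=\sqrt3\,\delta_0G-2\pi r(1+1/m)(j-1).
$$
This is positive for $j=0$.
For $j\geq1$, it suffices to show that $G>2.15\,(j-1)$.

If each petal touched its two large discs, the ring gap at $V_k$ would be a fixed positive multiple of
$$
P_k:=\theta_k+\frac{g_k+g_{k+1}}{2h}-b(y_k+y_{k+1}),
$$
and the gaps $Q_k$ between the petals and the heart would satisfy
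$$
Q_0+Q_2+Q_4=\Bigl(\frac1{2\sqrt3}+\frac1{2h}\Bigr)(g_0+g_2+g_4)+\frac{g_1+g_3+g_5}{\sqrt3}-m(y_0+y_2+y_4)-3z,
$$
$$
Q_0+Q_3=\frac{\theta_1+\theta_4}2+\frac{\sqrt3}4(g_1+g_2+g_4+g_5)+\frac{g_0+g_3}{2h}-m(y_0+y_3)-2z .
$$
The actual position of a petal is reached by adding two motions, each of which rolls it along one of its large discs.
Such a motion moves it inwards by some $x\geq0$ and sideways by $hx$.
It reduces the gap to the heart, opens one ring gap by $(\sqrt3h-1)x/2$ and closes the other by $(\sqrt3h+1)x/2$, which is more than four times as much.
Hence $Q_k\geq0$, and $\sum w_kP_k\geq0$ whenever the $w_k$'s are positive and consecutive ones differ by a factor at most $4$.
Moreover, since the hexagon closes,
$$
\sum\theta_k=0,\qquad\theta_0+\theta_5-\theta_2-\theta_3=-\frac1{\sqrt3}\sum g_k\cos\frac{k\pi}3 .
$$
The three combinations $\sum P_k$, $Q_0+Q_2+Q_4$ and $\sum P_k+2(P_5+P_0+Q_0+Q_3)$ are nonnegative, and they yield
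\begin{eqnarray}
G&\geq&2bh\textstyle\sum y_k,\label{eq:I}\\
0.81\,G&\geq&m(y_0+y_2+y_4)+3z,\label{eq:II}\\
3.6\,G&\geq&2b\textstyle\sum y_k+2b(y_5+2y_0+y_1)+2m(y_0+y_3)+4z.\label{eq:III}
\end{eqnarray}
Up to symmetry $y_0=1$, and Tab.~\ref{tab:roles} concludes.

\begin{table}[hbtp]
\centering
\begin{tabular}{l|c|l}
petals with a heart size & inequality & lower bound on $G$\\
\hline
one & (\ref{eq:III}) & $0.44$\\
two, in different triples & (\ref{eq:III}) & $2.4$\\
two, in the same triple & (\ref{eq:II}) & $3.2$\\
$j\geq3$ & (\ref{eq:I}) & $4.4+3.4\,(j-3)$
\end{tabular}
\caption{In each case, $G>2.15\,(j-1)$.}
\label{tab:roles}
\end{table}

\begin{thebibliography}{CPW15}

\bibitem[AS13]{AS13}
N.~Aubrun and M.~Sablik.
\newblock Simulation of effective subshifts by two-dimensional subshifts of finite type.
\newblock {\em Acta Applicandae Mathematicae}, 126:35--63, 2013.

\bibitem[Ber66]{Ber66}
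R.~Berger.
\newblock The undecidability of the domino problem.
\newblock {\em Memoirs of the American Mathematical Society}, 66, 1966.

\bibitem[BF22]{BF22}
N.~B\'edaride and Th. Fernique.
\newblock Density of binary disc packings: the nine compact packings.
\newblock {\em Discrete and Computational Geometry}, 67:787--810, 2022. arXiv:2002.07168.

\bibitem[BR03]{BR03}
L.~Bowen and C.~Radin.
\newblock Densest packing of equal spheres in hyperbolic space.
\newblock {\em Discrete and Computational Geometry}, 29:23--39, 2003.

\bibitem[CPW15]{CPW15}
T.~Cubitt, D.~P\'erez-Garc\'{\i}a, and M.~Wolf.
\newblock Undecidability of the spectral gap.
\newblock {\em Nature}, 528:207--211, 2015.

\bibitem[DRS12]{DRS12}
B.~Durand, A.~Romashchenko, and A.~Shen.
\newblock Fixed-point tile sets and their applications.
\newblock {\em Journal of Computer and System Sciences}, 78:731--764, 2012.

\bibitem[Fer23]{Fer23}
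Th. Fernique.
\newblock Packing unequal disks in the Euclidean plane.
\newblock arXiv:2305.12919, 2023.

\bibitem[FHS21]{FHS21}
Th. Fernique, A.~Hashemi, and O.~Sizova.
\newblock Compact packings of the plane with three sizes of discs.
\newblock {\em Discrete and Computational Geometry}, 66:613--635, 2021. arXiv:1810.02231.

\bibitem[FM58]{FM58}
L.~Fejes~T\'oth and J.~Moln\'ar.
\newblock Unterdeckung und \"Uberdeckung der Ebene durch Kreise.
\newblock {\em Mathematische Nachrichten}, 18:235--243, 1958.

\bibitem[FP23]{FP23}
Th. Fernique and D.~Pchelina.
\newblock Density of triangulated ternary disc packings.
\newblock {\em Computational Geometry}, 115:102032, 2023. arXiv:2211.02905.

\bibitem[FT43]{FT43}
L.~Fejes~T\'oth.
\newblock \"Uber die dichteste Kugellagerung.
\newblock {\em Mathematische Zeitschrift}, 48:676--684, 1943.

\bibitem[Hep00]{Hep00}
A.~Heppes.
\newblock On the densest packing of discs of radius $1$ and $\sqrt2-1$.
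\newblock {\em Studia Scientiarum Mathematicarum Hungarica}, 36:433--454, 2000.

\bibitem[Hep03]{Hep03}
A.~Heppes.
\newblock Some densest two-size disc packings in the plane.
\newblock {\em Discrete and Computational Geometry}, 30:241--262, 2003.

\bibitem[Hoc09]{Hoc09}
M.~Hochman.
\newblock On the dynamics and recursive properties of multidimensional symbolic systems.
\newblock {\em Inventiones Mathematicae}, 176:131--167, 2009.

\bibitem[JR21]{JR21}
E.~Jeandel and M.~Rao.
\newblock An aperiodic set of 11 Wang tiles.
\newblock {\em Advances in Combinatorics}, 2021:1, 2021.

\bibitem[Ken04]{Ken04}
T.~Kennedy.
\newblock A densest compact planar packing with two sizes of discs.
\newblock arXiv:math/0412418, 2004.

\bibitem[Ken06]{Ken06}
T.~Kennedy.
\newblock Compact packings of the plane with two sizes of discs.
\newblock {\em Discrete and Computational Geometry}, 35:255--267, 2006.

\end{thebibliography}

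\end{document}
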